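# Stable Denominators Are Ratios of Variances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polynomial in a Gaussian covariance matrix is relatively stable if its plug-in estimator has relative error of parametric order, uniformly over all positive-definite covariances. We prove that these polynomials are, up to sign, exactly the ratios of variances of two polynomial statistics. This gives a complete system of semidefinite certificates. A nonconstant rational functional has a stable denominator if and only if it is the least-squares slope of one polynomial statistic on another, and if and only if it has a moment estimator with uniformly valid Wald inference. We then prove a Nullstellensatz that decides whether a structural parameter has any identifying formula with a stable denominator. The effect in the Napkin graph has one, whereas a nonparametrically identified effect in a graph on five vertices has none. For general mixed graphs the question is hard for the universal theory of the reals, even when the effect is nonparametrically identified and the model is globally identifiable.

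## 1 Introduction

### 1.1 Motivation

A least-squares slope has a variance in its denominator. An instrumental-variable (IV) estimand has a covariance there, which can be as small as its own sampling error. Estimands from mediation analysis and graphical identification are more complicated ratios $N(\Sigma)/D(\Sigma)$ of covariance polynomials, and it is not apparent which of the two behaviors they inherit.

Tamano (2026) made the distinction precise. A polynomial $D$ is *relatively stable* if the first-order variance of $D(\hat\Sigma)/D(\Sigma)$ is bounded over the positive-definite cone, and *self-normalizing* if that variance is constant. That paper classified the self-normalizing polynomials and showed that relative stability is what allows the sample denominator to be replaced by its population value. It left open a structural description of the stable class and a system of certificates for it. It also asked for graphical criteria separating stability from identification, after finding that the standard formula for the Napkin graph is unstable.

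We solve the first problem and settle the formula-free version of the second, which asks whether an effect has any stable formula.

### 1.2 Main contributions

- *Complete classification.* The stable polynomials are exactly the polynomials $\pm\operatorname{var}(U)/\operatorname{var}(V)$, where $U$ and $V$ are polynomials in finitely many observations. The rational functionals with stable denominators are exactly the slopes $\operatorname{cov}(T,U)/\operatorname{var}(U)$ (Theorem 3.1). Least squares is thus the only source of stability.

- *Certificates and inference.* Every stable polynomial is certified by a semidefinite program (Corollary 3.2). Stability is necessary and sufficient for the existence of a moment estimator with uniformly valid Wald inference (Theorem 3.3).

- *Choice of formula.* A structural parameter has a stable formula exactly when a computable complex variety avoids a tube around the positive-definite cone (Theorem 4.1 and Corollary 4.2).

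- *Causal graphs.* The instability of the Napkin formula can be removed, but other identified effects have no stable formula (Examples 5.1 and 5.2). Telling the two cases apart is $\forall\mathbb R$-hard (Theorem 5.3). No complete graphical criterion can therefore run in polynomial time unless $\mathrm P=\mathrm{NP}$.

### 1.3 Related work

Nonnegative polynomials are ratios of sums of squares (Artin, 1927), and Theorem 3.1 is the analogue for expected squares. Its closest relatives are the theorems of Pólya (1928) and Handelman (1985) on multiples with nonnegative coefficients, and the description of quotients of Hermitian squared norms by Varolin (2008). Varolin also removes degeneracy by resolution of singularities. Our proof combines an equivariant resolution with the theorem of Reznick (1995). Invariant sums of squares are studied by Cimprič et al. (2009). Theorem 4.1 is a noncompact counterpart of the polydisk Nullstellensatz (Bridges et al., 2004).

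The limit in Lemma A.3 is the weak-instrument limit of Staiger and Stock (1997). Plug-in Wald statistics can also fail at singular points of the numerator (Drton and Xiao, 2016). Averaging unbiased kernels over blocks to avoid this failure is an idea of Sturma et al. (2024); see also Leung and Sturma (2024).

Nonparametric identification and global linear identification have complete graphical criteria (Shpitser and Pearl, 2006; Drton et al., 2011). Identifying formulas can be found by computer algebra (García-Puente et al., 2010; Hollering et al., 2026), and their numerical conditioning has been examined (Schulman and Srivastava, 2016; Sankararaman et al., 2019). Dörfler et al. (2024) proved $\forall\mathbb R$-hardness of uniqueness of the parameters at a given covariance. In our instances the parameters are unique at every covariance in the model. Our reduction adapts ideas from network coding (Dougherty and Zeger, 2006; Dougherty et al., 2008) and matrix completion (Shitov, 2016). Those constructions concern exact solutions, whereas stability forces us to control limits of approximate ones.

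### 1.4 Organization

Section 2 gives the definitions, and Section 3 the classification. Section 4 treats structural models, Section 5 mixed graphs, and Section 6 the remaining questions. All proofs are in the Supplementary Material that follows the references.

## 2 Statistical formulation

### 2.1 Notation and sampling

Observations $X_1,X_2,\ldots$ are independent $N_d(0,\Sigma)$ vectors with $\Sigma=(\sigma_{ij})\succ0$, and $\hat\Sigma=n^{-1}\sum_{i\le n}X_iX_i^\top$. A *covariance polynomial* is an element of $\mathbb R[\mathrm{Sym}_d]$, the ring of real polynomials in the $\sigma_{ij}$. A *polynomial statistic* is a real polynomial in the entries of finitely many observations. Its expectation is a covariance polynomial.

We write $\Delta_J=\det\Sigma_J$ for a principal minor and $\Delta_r$ for the leading minor of order $r$, with $\Delta_0=1$. For a real invertible matrix $a$, put $D_a(S)=D(aSa^\top)$. The symbol $\|\cdot\|$ denotes any fixed norm on polynomials of bounded degree. Constants $C$ do not depend on $a$ or $\Sigma$.

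### 2.2 Relative stability and complex tubes

**Definition 2.1 (Relative stability).** For a nonzero covariance polynomial $D$, let $\kappa_D(\Sigma)$ be the limiting variance of $\sqrt n\{D(\hat\Sigma)/D(\Sigma)-1\}$. We call $D$ *stable* if $\kappa_D$ is bounded on $\{\Sigma\succ0:D(\Sigma)\neq0\}$.

By Tamano (2026, Theorem 4.2), $D$ is stable if and only if

$$\|D_a\|\le C\,|D(aa^\top)|\quad\text{for all real invertible }a.\tag{2.1}$$

A stable polynomial therefore has constant nonzero sign on the cone. For $\delta>0$, define

$$\mathcal T_\delta(aa^\top)=\{a(I+H)a^\top: H\text{ complex symmetric},\ \|H\|_F<\delta\},\qquad \mathcal T_\delta=\bigcup_{\Sigma\succ0}\mathcal T_\delta(\Sigma).$$

We call $\mathcal T_\delta$ a *tube*.

**Lemma 2.2 (Zeros and unbiased estimators).** Let $D$ be a nonzero covariance polynomial.

(i) $D$ is stable if and only if it has no zero in some tube. Hence products and divisors of stable polynomials are stable.

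(ii) If $D$ has a zero in $\mathcal T_\delta(aa^\top)$ and $\delta<1$, then $|D(aa^\top)|\le C\delta\|D_a\|$.

(iii) If $B$ is an unbiased estimator of $D$, then $\|D_a\|\le C\,\mathbb E_{aa^\top}|B|$.

### 2.3 Moment estimators

**Definition 2.3 (Moment estimator).** Let $\tau$ be a target on a set $\mathcal M$ of covariances. A *moment estimator* is a pair $(A,B)$ of polynomial statistics such that $\mathbb E_\Sigma A=\tau\,\mathbb E_\Sigma B$ on $\mathcal M$ and $\mathbb E_\Sigma B$ does not vanish identically there. From $m$ independent blocks of observations, form

$$\hat\tau=\frac{\sum_iA_i}{\sum_iB_i},\qquad \mathcal W_m=\frac{(\hat\tau-\tau)^2(\sum_iB_i)^2}{\sum_i(A_i-\hat\tau B_i)^2}.$$

The estimator is *uniformly valid on* $\mathcal M$ if the distribution function of $\mathcal W_m$ converges to that of $\chi^2_1$ uniformly over $\{\Sigma\in\mathcal M:\mathbb E_\Sigma B\ne0\}$.

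Here $\mathcal W_m$ is the Wald statistic with the sandwich variance. Simple least squares and just-identified IV are examples with blocks of size one.

## 3 Classification of relatively stable denominators

### 3.1 The classification theorem

**Theorem 3.1 (Stability, variances and least squares).** For a nonzero covariance polynomial $D$, the following are equivalent:

(a) $D$ is stable;

(b) $D$ or $-D$ equals $\operatorname{var}_\Sigma(U)/\operatorname{var}_\Sigma(V)$ for some nonconstant polynomial statistics $U$ and $V$;

(c) $D$ or $-D$ has a nonnegative unbiased estimator at some sample size;

(d) for every covariance polynomial $N$ there are polynomial statistics $T$ and $U\ne0$, both of mean zero, with $N/D=\mathbb E_\Sigma(TU)/\mathbb E_\Sigma(U^2)$.

The proof is given in Sections A.2–A.4. No homogeneity or factorization of $D$ is assumed.

For example, Tamano (2026) showed that $\operatorname{tr}(\Sigma^2)$ is stable but, for $d=2$, is not a positive combination of products of generalized variances. It is the variance of $X_1^\top X_2$. For three observations $(X_i,M_i,Y_i)$, the mediation functional is the slope of

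$$T=M_1(X_2Y_3-X_3Y_2)\quad\text{on}\quad U=X_1(X_2M_3-X_3M_2).\tag{3.1}$$

### 3.2 Statistical consequences

**Corollary 3.2 (Complete certificates).** A nonzero $D$ is stable if and only if there are polynomial statistics $A$ and $B$, both sums of squares, with

$$\mathbb E_\Sigma A\equiv\pm D(\Sigma)\,\mathbb E_\Sigma B,\qquad \mathbb E_IB=1.$$

For a fixed sign, sample size and degree, this is a semidefinite feasibility problem.

Indeed, the constraints are linear in the Gram matrices of $A$ and $B$. Condition (d) with $N=1$ or condition (b) shows what is needed: by (b), a stable $D$ has such a certificate, since a variance is half the expected squared difference of two independent copies. Conversely, a certificate makes $D$ a divisor of $\mathbb E_\Sigma A$, which is stable by (c).

**Theorem 3.3 (Uniform Wald inference).** A nonconstant rational covariance functional has a moment estimator that is uniformly valid on the positive-definite cone if and only if its reduced denominator is stable. In that case one may take $(A,B)=(TU,U^2)$ from Theorem 3.1(d).

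The proof is given in Section A.5. No condition is placed on the numerator. In particular, (3.1) remains valid where both mediation coefficients vanish.

### 3.3 Outline of the proof of necessity

Write $\Sigma=tt^\top$ with $t$ lower triangular. By (2.1), a positive stable $D$ dominates all its right translates as a function of $t$. On a suitable smooth compactification of the triangular group, its orders along the real boundary are then even and can be cancelled exactly. What remains is strictly positive on a compact set, so Reznick's theorem applies. This writes $D$ as a ratio of two sums of squares, each interior to a cone inside a finite-dimensional translation-invariant space. Wishart averaging tends to the identity on such a space. For large $n$, its inverse therefore keeps both functions sums of squares, and these give the statistics.

## 4 Choosing among identifying formulas

Let $\Sigma(\theta)\succ0$ and $\tau(\theta)$ be polynomial in a parameter $\theta$ that ranges over a nonempty open subset of a Euclidean space. A *formula* for $\tau$ is a pair of covariance polynomials with

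$$N(\Sigma(\theta))=\tau(\theta)\,D(\Sigma(\theta))\quad\text{for all }\theta,\tag{4.1}$$

where $D$ does not vanish identically on the model. The formula is *stable* if $D$ is.

Let $\mathcal I$ be the ideal of polynomials vanishing on the model. The polynomials $D$ that satisfy (4.1) for some $N$ form an ideal $\mathcal J_\tau\supseteq\mathcal I$. Given one formula $N_0/D_0$, this ideal is the quotient $(\mathcal I+(D_0)):N_0$.

**Theorem 4.1 (Nullstellensatz for stable polynomials).** An ideal of $\mathbb R[\mathrm{Sym}_d]$ contains a stable polynomial if and only if its complex zero set is disjoint from some tube.

The proof is given in Section B. It constructs the polynomial from Chow forms. In particular, several unstable formulas can be merged into a stable one whenever their denominators have no common zero in some tube.

**Corollary 4.2 (Existence of a stable formula).** A parameter $\tau$ that has a formula has a stable one if and only if the complex zero set of $\mathcal J_\tau$ is disjoint from some tube. For models with rational coefficients this is decidable.

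For decidability, $\mathcal J_\tau$ is computable by Gröbner bases, and the tube condition is a first-order sentence over the reals.

## 5 Causal effects in mixed graphs

An acyclic mixed graph defines the linear model $X_v=\sum_{p\to v}\lambda_{pv}X_p+\varepsilon_v$. The errors have a positive-definite covariance whose off-diagonal entries vanish outside the bidirected edges. Total effects are polynomials in the $\lambda_{pv}$, so Section 4 applies. From now on, capital letters denote the coordinates of one observation.

### 5.1 Two examples

**Example 5.1 (The Napkin effect has a stable formula).** The Napkin graph has edges $W\to Z\to X\to Y$, $W\leftrightarrow X$ and $W\leftrightarrow Y$. The Gaussian reduction of its nonparametric formula is unstable (Tamano, 2026, Example 5.3). Nevertheless, the effect of $X$ on $Y$ satisfies

$$\tau=\frac{\sigma_{XY}\Delta_{\{W,Z\}}-\sigma_{WZ}(\sigma_{ZX}\sigma_{WY}-\sigma_{ZY}\sigma_{WX})}{\sigma_{XX}\Delta_{\{W,Z\}}},\tag{5.1}$$

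and this denominator is a product of principal minors, hence stable.

To verify (5.1), write $Z=hW+\varepsilon_Z$ and $X=\alpha Z+\varepsilon_X$, and put $\omega=\operatorname{cov}(W,\varepsilon_Y)$. The covariances of $W,Z,X$ with $Y-\tau X$ are $\omega,h\omega,\alpha h\omega$. The numerator minus $\tau$ times the denominator is therefore

$$\omega\{\alpha h\Delta_{\{W,Z\}}-\sigma_{WZ}(\sigma_{ZX}-h\sigma_{WX})\}.$$

Both terms in braces equal $\alpha h\sigma_{WW}\operatorname{var}(\varepsilon_Z)$.

**Example 5.2 (An identified effect with no stable formula).** Take the edges

$$W\to Z\to X\to Y,\qquad Z\to Y,\qquad U\to X,\qquad Y\leftrightarrow U\leftrightarrow W\leftrightarrow X.$$

The model is globally identifiable, meaning that its parametrization is injective. The law of $Y$ under intervention on $X$ is nonparametrically identified. Yet every formula for the effect is unstable. This is the case $k=1$ of Proposition 5.5.

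### 5.2 Hardness of the general problem

The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems reducible in polynomial time to real solvability of polynomial systems. The class $\forall\mathbb R$ consists of their complements.

**Theorem 5.3 (Stability is harder than identification).** It is $\forall\mathbb R$-hard to decide whether a total effect in an acyclic mixed graph has a stable formula. It is also $\forall\mathbb R$-hard to decide whether the effect has a moment estimator that is uniformly valid on the structural model. Both statements hold for globally identifiable models and nonparametrically identified effects of a single treatment.

A failure of nonparametric identification is witnessed by a subgraph called a hedge. Unless $\mathrm{NP}=\exists\mathbb R$, failures of stability have no complete family of witnesses checkable in polynomial time.

**Definition 5.4 (Solvable network).** A *network* is a directed acyclic graph with distinct parentless *sources* $w_1,\ldots,w_k$ and distinct further vertices $z_1,\ldots,z_k$, called *receivers*. For real edge weights, let $h(v)\in\mathbb R^k$ collect the total effects of the sources on $v$. The network is *solvable* if some sequence of weights gives $h(z_j)\to e_j$ for every $j$, where $e_j$ is the $j$th coordinate vector.

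Convergence after rescaling each $h(z_j)$ suffices, because a nonsource vertex can be rescaled without affecting the others. By inserting new pairs, we may assume that $k$ is odd and that every odd-numbered pair is an isolated edge $w_j\to z_j$. Then

$$\text{there is no directed path from }w_{j+1}\text{ to }z_j.\tag{5.2}$$

Given such a network $\mathcal N$, form $G(\mathcal N)$ by adding vertices $x_1,\ldots,x_k,u,y$, the directed edges

$$z_j\to x_j\to y,\qquad z_j\to y\quad(1\le j\le k),\qquad u\to x_k,$$

and the bidirected path

$$y\leftrightarrow u\leftrightarrow w_1\leftrightarrow x_1\leftrightarrow w_2\leftrightarrow x_2\leftrightarrow\cdots\leftrightarrow w_k\leftrightarrow x_k.$$

**Proposition 5.5 (Networks govern stability).** The graph $G(\mathcal N)$ is globally identifiable, and the effect of $x_k$ on $y$ is nonparametrically identified.

(i) If $\mathcal N$ is solvable, the effect has no stable formula and no moment estimator that is uniformly valid on the model.

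(ii) If $\mathcal N$ is not solvable, the effect has a stable formula.

**Proposition 5.6 (Hardness of solvability).** Deciding whether a network is solvable is $\exists\mathbb R$-hard.

The proofs are given in Section C. Together with Theorem 3.3, the two propositions prove Theorem 5.3.

## 6 Discussion

Stable denominators, least-squares representations and uniformly valid moment estimators describe one class of rational functionals. Whether a structural parameter agrees with a member of that class is decidable, but it is computationally hard already for identified causal effects.

Three questions remain. First, our proof gives no useful bound on the degree or block size of the statistics in Theorem 3.1. Second, the estimators in Theorem 3.3 are generally inefficient, and we have not determined the precision that uniform validity must cost. Third, Theorem 5.3 leaves room for sufficient graphical conditions, for complete criteria on restricted classes of graphs, and for criteria that apply to the output of one particular identification algorithm.

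# Supplementary Material

## A Proofs for the classification and its consequences

### A.1 Proof of Lemma 2.2

Part (ii) is the mean-value inequality for $D_a$ on the unit ball about $I$. Together with (2.1), it excludes zeros in $\mathcal T_\delta$ for small $\delta$.

If (2.1) fails, then along some sequence $D_{a_m}/\|D_{a_m}\|$ converges to a nonzero polynomial $P$ with $P(I)=0$. Apply Hurwitz's theorem on a complex line through $I$ on which $P$ is not identically zero. It gives zeros of $D_{a_m}$ tending to $I$, so $D$ has zeros in every tube. This proves (i).

For $I/2\preceq S\preceq I$, the density of $N_d(0,aSa^\top)$ is at most $2^{d/2}$ times that of $N_d(0,aa^\top)$. If $B$ uses $n$ observations, then $|D_a(S)|\le2^{nd/2}\mathbb E_{aa^\top}|B|$. The supremum over these $S$ is a norm, which proves (iii). ∎

### A.2 The elementary implications in Theorem 3.1

*(c)⇒(a).* For a nonnegative estimator, Lemma 2.2(iii) is exactly (2.1).

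*(b)⇒(a) and (d)⇒(a).* We have $\operatorname{var}(U)=\mathbb E(U-U')^2/2$ for an independent copy $U'$, so a nonzero variance satisfies (c) and is stable. In (b), and in (d) with $N=1$, the polynomial $D$ divides $\operatorname{var}(U)$.

*(a)⇒(c).* Assume $D>0$. Let $\mathcal P$ be the space of polynomials $P$ with $\deg P\le\deg D$ and finite norm $\sup_{\Sigma\succ0}|P|/D$. Put $(E_nP)(\Sigma)=\mathbb E_\Sigma P(\hat\Sigma)$. This operator does not increase degree and tends to the identity coefficientwise.

By (2.1), $E_nD\le CD$, so $E_n$ maps the finite-dimensional space $\mathcal P$ into itself. Hence $E_n^{-1}D\to D$ in the norm of $\mathcal P$. For large $n$, the statistic $(E_n^{-1}D)(\hat\Sigma)$ is nonnegative and unbiased for $D$. ∎

### A.3 From full sums of squares to variances

Let $\mathbb L$ be the algebraic group of invertible lower-triangular matrices $t$. Its ring of regular functions is $\mathcal R=\mathbb R[t_{ij}\ (i\ge j),\,t_{ii}^{-1}]$. A *module* is a nonzero finite-dimensional subspace of $\mathcal R$ preserved by all right translations $f(t)\mapsto f(tg)$, $g\in\mathbb L(\mathbb R)$. Every finite subset of $\mathcal R$ lies in a module. For modules $W$ and $W'$, the span $WW'$ of their products is a module.

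Embed covariance polynomials in $\mathcal R$ through $\Sigma=tt^\top$, and put $\Phi=\Delta_1\cdots\Delta_d$. We have $t_{ii}^2=\Delta_i/\Delta_{i-1}$, and $t_{ij}/t_{jj}$ is a covariance polynomial divided by $\Delta_j$. Thus every $f\in\mathcal R$ has a unique expansion

$$f=\sum_{J\subseteq[d]}p_J\prod_{i\in J}t_{ii},\qquad p_J\in\mathbb R[\mathrm{Sym}_d][\Phi^{-1}].$$

We say that the summand indexed by $J$ has *type* $J$. The types are the eigenspaces for the group $\Gamma\subset\mathbb L(\mathbb R)$ of diagonal sign matrices, so every module splits by type. Functions of type $\emptyset$ are called *even*.

A *full sum of squares* is an even function $\sum_jf_j^2$ in which the $f_j$ span a module. Products of full sums of squares are again full.

**Lemma A.1 (Realization by statistics).** Let $F$ be a full sum of squares and let $G\in\mathcal R$ be even. For every sufficiently large integer $e$, there are mean-zero polynomial statistics $T$ and $U$ with

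$$\mathbb E_\Sigma U^2=\sigma_{11}\Phi^{2e}F,\qquad\mathbb E_\Sigma(TU)=\sigma_{11}\Phi^{2e}G.$$

*Proof.* Let $W$ be the module spanned by the functions squared in $F$. Its common zero set in $\mathbb L(\mathbb C)$ is a translation-invariant proper subset, hence empty. So $W$ generates the unit ideal of $\mathcal R$. Choose a module $M\ni G$ and then a module $W'$ with $M\subseteq WW'$.

Put $c_J=\prod_{i\in J}t_{ii}\Delta_{i-1}$, so that $c_J^2=\prod_{i\in J}\Delta_i\Delta_{i-1}$. Take $e$ so large that, for every $f\in W+W'$ of type $J$, the function $\Phi^ef$ is $c_J$ times a covariance polynomial.

*Inverting the expectation.* Let $t_n$ be the Cholesky factor of the sample covariance of $n$ standard Gaussian vectors, and define

$$(L_nf)(t)=\mathbb E\{\Phi(t_nt_n^\top)^{2e}f(tt_n)\}.$$

By Bartlett's decomposition, the entries of $t_n$ are independent. Those below the diagonal are $N(0,1/n)$, and $n(t_n)_{ii}^2\sim\chi^2_{n-i+1}$. On any fixed module, $L_n$ is therefore defined for large $n$, preserves the module and tends to the identity. It preserves types, because $\gamma t_n\gamma$ has the law of $t_n$ for $\gamma\in\Gamma$. Since $\Phi$ is multiplicative on $\mathbb L$, every even $f$ satisfies

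$$\mathbb E_\Sigma\{(\Phi^{2e}f)(\hat\Sigma)\}=\Phi^{2e}L_nf.\tag{A.1}$$

For large $n$, put $F_n=L_n^{-1}F\in WW$ and $G_n=L_n^{-1}G\in M$. Both are even.

The function $F$ has a positive-definite Gram matrix in a basis of $W$. The linear map from Gram matrices onto $WW$ is open, so $F_n$ also has one for large $n$. Average that matrix over $\Gamma$ and diagonalize it within each type. This gives $F_n=\sum_jf_j^2$, where the $f_j$ form a basis of $W$ and each has a single type $J_j$.

Next, $G_n=\sum_jf_jg_j$ with $g_j\in W'$. Taking even parts, we may assume that $g_j$ has type $J_j$. Thus $\Phi^ef_j=c_{J_j}p_j$ and $\Phi^eg_j=c_{J_j}q_j$ for covariance polynomials $p_j,q_j$.

*The statistics.* By the Cauchy–Binet formula, $c_{J_j}^2(\hat\Sigma)=\sum_lK_{jl}^2$ for polynomial statistics $K_{jl}$ in the first $n$ observations. Let the $\xi_{jl}$ be the first coordinates of distinct further observations, and set

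$$U=\sum_{j,l}\xi_{jl}K_{jl}\,p_j(\hat\Sigma),\qquad T=\sum_{j,l}\xi_{jl}K_{jl}\,q_j(\hat\Sigma).$$

Both have mean zero. Given the first $n$ observations, $U^2$ and $TU$ have expectations $\sigma_{11}(\Phi^{2e}F_n)(\hat\Sigma)$ and $\sigma_{11}(\Phi^{2e}G_n)(\hat\Sigma)$. Now apply (A.1). ∎

### A.4 Proof of the necessity in Theorem 3.1

We use two published results.

- *Functorial principalization* (Kollár, 2007, Theorem 3.35 and Proposition 3.9.1). A nonzero ideal sheaf on a smooth variety in characteristic zero can be turned, by blowing up smooth centers, into the ideal of a simple normal crossing divisor. The components of this divisor are smooth, and nothing changes outside the zero set of the ideal. An algebraic group action preserving the ideal lifts to the blow-up.

- *Reznick's theorem* (Reznick, 1995). If $q$ is a real form that is positive on the unit sphere, then $|z|^{2k}q(z)$ is a sum of squares of forms for all large $k$.

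**Lemma A.2 (Quotients of full sums of squares).** If $D$ is stable and positive, there are full sums of squares $F$ and $F'$ with $DF'=F$.

*Proof.* Let $f(t)=D(tt^\top)$, and let $W_0$ be the module generated by $f$. Since $f(tg)=D_t(gg^\top)$, inequality (2.1) gives

$$|w|\le C_wf\quad\text{on }\mathbb L(\mathbb R),\qquad w\in W_0.\tag{A.2}$$

*Compactification.* The group $\mathbb L$ is the complement of $d+1$ hyperplanes in the projective closure of the space of lower-triangular matrices, and right translation extends to this closure. Homogenizing $W_0$ in a common degree gives an invariant ideal sheaf with no zeros in $\mathbb L$. Principalize its product with the ideal of the hyperplanes.

We obtain a smooth irreducible projective real variety $Z\supset\mathbb L$ with an action of $\mathbb L$. Its boundary is a union of smooth prime divisors $E_i$. The rational functions in $W_0$ generate the invertible sheaf $\mathcal O(-\sum_ia_iE_i)$ for some integers $a_i$. Each $E_i$ is invariant, because $\mathbb L$ is connected as an algebraic group. Since $Z$ is smooth, $\mathbb L(\mathbb R)$ is dense in the compact manifold $Z(\mathbb R)$.

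*Even boundary orders.* At a point of $Z(\mathbb R)$, some $w\in W_0$ generates this sheaf. Then $f/w$ is regular there, and it is nonzero by (A.2) and density. So $f$ is also a generator.

If $E_i$ has a real point, smoothness makes its real points Zariski dense, so one of them lies on no other boundary divisor. Near that point, $f$ is a unit times the $a_i$th power of a local coordinate. Positivity of $f$ forces $a_i$ to be even. Put

$$E=\sum_{i:\,E_i(\mathbb R)\ne\emptyset}(a_i/2)E_i.$$

Near every real point, $f$ is a positive unit times the square of a local equation of $E$.

*Cancelling the boundary.* The ring $\mathcal R$ has unique factorization, so every divisor on $Z$ is linearly equivalent to one supported on the boundary. Choose such a divisor $H$ for which $H$ and $H-E$ are very ample. The spaces $W_1=H^0(Z,\mathcal O(H))$ and $W_2=H^0(Z,\mathcal O(H-E))$ are modules, since the divisors are invariant.

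Choose bases $z$ of $W_1$ and $z'$ of $W_2$ whose elements each have a single type. Then $|z|^2$ and $|z'|^2$ are full sums of squares. Near a real point they are positive units times $h^{-2}$ and $\pi^2h^{-2}$, where $h$ and $\pi$ are local equations of $H$ and $E$. Hence

$$x=f\,|z|^2/|z'|^2$$

is an even rational function that is regular and positive at every point of $Z(\mathbb R)$.

Embed $Z$ in projective space by $z$. By compactness, there are finitely many representations $x=p_j(z)/q_j(z)$, by forms of equal degree, such that the $q_j$ have no common zero on $Z(\mathbb R)$. Put

$$q=\sum_jp_jq_j|z|^{2k_j},\qquad q'=\sum_jq_j^2|z|^{2k_j},$$

with the $k_j$ chosen to equalize degrees. Then $x=q/q'$, and both forms are positive on $Z(\mathbb R)$. Averaging $q$ and $q'$ over $\Gamma$ preserves these properties and makes both even.

*Fullness.* Let $r$ be the sum of the squares of homogeneous generators of the ideal of $Z$. Multiplying its terms, and $q$ and $q'$, by powers of $|z|^2$, we may take all three to be forms of one degree $2l$. For large $C$ and small $\eta>0$, the form $q+Cr-\eta|z|^{2l}$ is positive on the unit sphere. By Reznick's theorem, for large $k$,

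$$|z|^{2k}(q+Cr)=\eta|z|^{2k+2l}+\text{a sum of squares of forms of degree }k+l.$$

The first term on the right is a positive combination of the squares of all monomials of degree $k+l$. On substituting the functions $z$, the form $r$ vanishes and these monomials span the module $W_1^{k+l}$. Thus $|z|^{2k}q$ is a full sum of squares, and so is $|z|^{2k}q'$ for large $k$.

The lemma follows with $F=|z'|^2\cdot|z|^{2k}q$ and $F'=|z|^2\cdot|z|^{2k}q'$. ∎

*Proof of (a)⇒(b) and (a)⇒(d).* Changing sign if necessary, assume $D>0$, and take $F,F'$ from Lemma A.2. Applying Lemma A.1 to both, with the same $e$, gives (b). Applying it to $F$ and $G=NF'$ gives (d), since $G/F=N/D$. ∎

### A.5 Proof of Theorem 3.3

Write $\psi=A-\tau B$, and let $\|\cdot\|_p$ be the $L^p$ norm under $\Sigma$. If $\tau$ is nonconstant, $A$ is not a constant multiple of $B$, so $\psi$ is never the zero polynomial. After standardizing the observations, equivalence of norms gives

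$$\|P\|_4\le C\|P\|_1\tag{A.3}$$

for polynomial statistics of fixed degree and block size, uniformly in $\Sigma$. The central limit theorem and the law of large numbers for second moments therefore apply to the normalized $\psi$ and $B$ along every sequence $\Sigma_m$. Note that

$$\mathcal W_m=\Big(\sum_i\psi_i\Big)^2\Big/\sum_i\{\psi_i-(\hat\tau-\tau)B_i\}^2.$$

**Lemma A.3 (Weak denominators).** Suppose that $\tau$ is nonconstant on $\{\Sigma\in\mathcal M:\mathbb E_\Sigma B\ne0\}$ and that $|\mathbb E_\Sigma B|/\|B\|_2$ has infimum zero on this set. Then $(A,B)$ is not uniformly valid on $\mathcal M$.

*Proof.* Choose $\Sigma_m$ with $\sqrt m\,|\mathbb EB|/\|B\|_2\to0$. Along a subsequence, the correlation of $\psi$ and $B$ tends to some $r$. The normalized sums of $\psi_i$ and $B_i$ converge to standard normal variables $(\xi,\zeta)$ with correlation $r$.

If $|r|=1$, then $\mathcal W_m\to\infty$ in probability. Otherwise $\mathcal W_m$ converges in law to

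$$\frac{\xi^2\zeta^2}{\xi^2-2r\xi\zeta+\zeta^2}\ \stackrel d=\ R^2\,\frac{(r+\cos\Theta)^2}{4(1-r^2)},$$

where $R^2\sim\chi_2^2$ and $\Theta$ is an independent uniform angle. Since $\chi^2_1$ is the law of $R^2\cos^2\Theta$, equality of the two laws would give the bounded angular factors the same moments, hence the same law. Equality of their means requires $r^2=1/2$. Equality of their maxima requires $|r|=3/5$. These are incompatible. ∎

*Proof of Theorem 3.3.* Let $\tau=N/D$ in lowest terms. For any moment estimator, $D\,\mathbb EA=N\,\mathbb EB$, so $D$ divides $\mathbb EB$. If $D$ is unstable, so is $\mathbb EB$. The failure of (2.1) and Lemma 2.2(iii) then give the hypothesis of Lemma A.3.

If $D$ is stable, take $(A,B)=(TU,U^2)$. By (A.3), $\|B\|_2\le C\,\mathbb EB$. Along any sequence $\Sigma_m$, it follows that $\sum_iB_i/(m\,\mathbb EB)\to1$ in probability and

$$|\hat\tau-\tau|\Big(\sum_iB_i^2\Big)^{1/2}=O_p(\|\psi\|_2).$$

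This is negligible compared with $(\sum_i\psi_i^2)^{1/2}$. Hence $\mathcal W_m$ converges in law to $\chi_1^2$ along every sequence, which is uniform validity. ∎

## B Proof of Theorem 4.1

Necessity is Lemma 2.2(i). For sufficiency, suppose that the zero set avoids $\mathcal T_\delta$. It is enough to find, for each complex irreducible component $Y$, a stable real polynomial vanishing on $Y$. By Hilbert's Nullstellensatz, a power of the product of these polynomials lies in the ideal, and that power is stable.

*Construction.* Let $r=\dim Y$, which is less than $d(d+1)/2$. Let $R$ be the Chow form of the projective closure $\bar Y$ (Gelfand et al., 1994, Chapter 3). It is a nonzero polynomial in tuples $\ell=(\ell_0,\ldots,\ell_r)$ of affine functions, and it vanishes exactly when their homogenizations have a common zero on $\bar Y$.

For real invertible $a$, the variety $Y_a=a^{-1}Ya^{-\top}$ avoids the $\delta$-ball about $I$. Its Chow form $R_a$ is obtained from $R$ by the substitution $\ell_j(S)\mapsto\ell_j(a^{-1}Sa^{-\top})$. In particular,

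$$\|R_{ag}\|\le C\|R_a\|\quad\text{for }g\text{ in a fixed compact neighborhood of }I.\tag{B.1}$$

Let $M_0,\ldots,M_r$ be independent standard Gaussian elements of $\mathrm{Sym}_d$ for the Frobenius inner product. For a polynomial $R'$ in $\ell$, put

$$\nu(R')=\mathbb E|R'(\ell)|^2,\qquad\ell_j(S)=\operatorname{tr}\{M_j(S-I)\}.$$

With $\Sigma=aa^\top$, the quantity $\nu(R_a)$ is the second absolute moment of $R$ evaluated at the functions $\operatorname{tr}\{K_j(S-\Sigma)\}$, where $K_j=a^{-\top}M_ja^{-1}$.

Expand this evaluation in monomials of the entries of the $K_j$. Its coefficients are polynomials in $\Sigma$ that vanish on $Y$, because all the affine functions vanish at $\Sigma$. The moments of the $K_j$ are polynomials in $\Sigma^{-1}$. For large $e$, therefore,

$$D_Y(\Sigma)=(\det\Sigma)^e\,\nu(R_a)$$

is a real covariance polynomial vanishing on $Y$.

*Stability.* Clearly $\nu(R_a)\le C\|R_a\|^2$. We claim that also

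$$\nu(R_a)\ge c\,\|R_a\|^2\quad\text{for some }c>0.\tag{B.2}$$

Together with (B.1), these bounds give $0<D_Y(agg^\top a^\top)\le C\,D_Y(aa^\top)$ for $g$ near $I$, which is (2.1).

Suppose that (B.2) fails. Along some sequence, $R_{a_m}/\|R_{a_m}\|$ converges to a nonzero $R_\infty$ with $\nu(R_\infty)=0$. Then $R_\infty$ vanishes on every complex tuple passing through $I$. Let $Y_\infty$ be the set of cluster points of sequences $y_m\in\bar Y_{a_m}$ in projective space. It does not contain $I$.

Let $Y'$ be the projective algebraic set of points $y$ such that $R_\infty$ vanishes on every tuple through $y$. A tuple through a point of $Y_\infty$ is a limit of tuples through the approximating points, so $Y_\infty\subseteq Y'$. Also $\dim Y'\le r$, since otherwise every tuple would meet $Y'$ and $R_\infty$ would be zero. By a dimension count, some tuple $\ell$ through $I$ has no common zero on $Y'\setminus\{I\}$, and hence none on $Y_\infty$.

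But $R_\infty(\ell)=0$. Hurwitz's theorem gives tuples $\ell^{(m)}\to\ell$ with $R_{a_m}(\ell^{(m)})=0$. Their common zeros on $\bar Y_{a_m}$ have a cluster point, which is a common zero of $\ell$ on $Y_\infty$. This contradiction proves (B.2). ∎

## C Proofs for causal effects in mixed graphs

### C.1 Identification in Proposition 5.5

An acyclic mixed graph is globally identifiable if and only if no induced subgraph on at least two vertices has both a connected bidirected part and a spanning directed tree converging to one vertex (Drton et al., 2011). In $G(\mathcal N)$, such a vertex set would be a segment of the bidirected path. No $w_j$ has a directed edge to or from a vertex of that path. The only segment of length at least two without a $w_j$ is $\{y,u\}$, which has no directed edge. So the graph is globally identifiable.

By Shpitser and Pearl (2006), nonparametric identification fails only if there is a hedge. This is a pair of bidirected-connected directed forests $F'\subset F$ with the same roots, such that $x_k\in F\setminus F'$ and every root is $y$ or remains an ancestor of $y$ after the edges into $x_k$ are deleted.

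In a hedge, $x_k$ is not a root, so its only child $y$ lies in $F$. Then $F$ contains the whole bidirected path, and $y$ and $w_1$ are roots. Hence $F'$ contains both, and therefore contains $u$. The vertex $u$ cannot be a root, so its only child $x_k$ lies in $F'$. This is a contradiction.

In the next two subsections, $b_j$, $\theta_j$ and $\lambda$ are the coefficients of $z_j\to x_j$, $x_j\to y$ and $u\to x_k$. The error of $x_j$ is $\varepsilon_j$. The target is $\theta_k$.

### C.2 Proof of Proposition 5.5(i)

Fix $\delta>0$. By solvability, choose a real model on $\mathcal N$, with unit source variances and small other error variances, in which every $E_j=Z_j-W_j$ has small variance. Extend it to a covariance $\Sigma^0$ in the model of $G(\mathcal N)$ by making the added variables independent standard normals.

Now move to complex parameters, with covariance extended bilinearly and $\mathrm i^2=-1$. Keep the other parameters, and for real $\eta$ set

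$$b_j=\mathrm i,\quad\operatorname{var}(\varepsilon_j)=0,\quad\operatorname{cov}(\varepsilon_j,W_j)=-\mathrm i,\quad\operatorname{cov}(\varepsilon_{j-1},W_j)=\eta,\quad\operatorname{cov}(U,W_1)=\mathrm i\eta.$$

Call the resulting matrix $\Sigma$. At $\eta=0$, every network variable $V$ satisfies

$$\operatorname{cov}(X_j,V)=\mathrm i\operatorname{cov}(E_j,V),\qquad\operatorname{cov}(X_j,X_l)=\mathbf 1\{j=l\}-\operatorname{cov}(E_j,E_l).$$

Thus $\Sigma\in\mathcal T_\delta(\Sigma^0)$ if the variances of the $E_j$ are small enough. This persists for some $\eta\neq0$, which we fix.

Put $c_j=(-\mathrm i\eta)^{j-1}$. Since $k$ is odd, $\lambda=1/(\eta c_k)$ is real. Give the edge $u\to x_k$ this coefficient in both $\Sigma$ and $\Sigma^0$. This is one real congruence, so still $\Sigma\in\mathcal T_\delta(\Sigma^0)$, and $\Sigma^0$ stays in the real model.

Consider the following combination of the parents of $y$:

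$$\Xi=\sum_jc_j(X_j-\mathrm iZ_j)=\sum_jc_j\varepsilon_j+U/\eta.$$

Its covariance with $W_1$ is $-\mathrm i+\mathrm i=0$. Its covariance with $W_j$, $j\ge2$, is $-\mathrm ic_j+\eta c_{j-1}=0$. It is also uncorrelated with every $\varepsilon_j$ and every other network error. Only its covariance with $U$ is nonzero, and $u\leftrightarrow y$ is an edge.

For each complex $s$, the equation $Y=s\Xi+(Y-s\Xi)$ therefore gives a complex parameter for $G(\mathcal N)$ with the same $\Sigma$ and with $\theta_k=sc_k$. The polynomial identity (4.1) extends to complex parameters, so every formula has $D(\Sigma)=0$. As $\delta$ was arbitrary, no formula is stable.

For a moment estimator on the model, apply this to $D=\mathbb EB$. Parts (ii) and (iii) of Lemma 2.2 give $|\mathbb EB|\le C\delta\|B\|_2$ at $\Sigma^0$. Nearby model points with $\mathbb EB\ne0$ satisfy the same bound with a larger constant, and Lemma A.3 applies. ∎

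### C.3 Proof of Proposition 5.5(ii)

Suppose that $\theta_k$ has no stable formula. We show that $\mathcal N$ is solvable, which is trivial for $k=1$. Let $k\ge3$.

By Theorem 4.1, for every $\delta\in(0,1)$ there are a real $\Sigma^0\succ0$ and a complex zero $\Sigma\in\mathcal T_\delta(\Sigma^0)$ of $\mathcal J_{\theta_k}$. The definition of the tube gives

$$0\neq\Delta_J(\Sigma)=\Delta_J(\Sigma^0)\{1+O(\delta)\}\quad\text{for every }J.\tag{C.1}$$

Call a parameter *regular* if it has a formula whose denominator is nonzero at $\Sigma$. Since $\mathcal I\subseteq\mathcal J_{\theta_k}$, the point $\Sigma$ lies in the Zariski closure of the model. Regular parameters thus have well-defined values at $\Sigma$, and all identities among them on the model hold at $\Sigma$. By (C.1), regression coefficients are regular. The target $\theta_k$ is not.

*All the errors $\varepsilon_j$ have variance zero.* On the model,

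$$Y=\sum_j\phi_jZ_j+Y',\qquad Y'=\sum_j\theta_j\varepsilon_j+\theta_k\lambda U+\varepsilon_y,$$

for suitable $\phi_j$. The projections of $\varepsilon_j$, $U$ and $\varepsilon_y$ on the network variables involve only the sources. Hence $b_j$ and $\phi_j$ are the coefficients of $Z_j$ in the regressions of $X_j$ and $Y$ on all network variables. Also $\lambda=\sigma_{UX_k}/\sigma_{UU}$. So $\varepsilon_j$ and $Y'$ are combinations of observed variables with regular coefficients.

Put $s_j=\operatorname{var}(\varepsilon_j)$ and $a_j=\operatorname{cov}(\varepsilon_j,W_j)$. Then

$$\operatorname{cov}(Y',\varepsilon_j)=\theta_js_j,\qquad\operatorname{cov}(Y',W_j)=\theta_ja_j+\theta_{j-1}\operatorname{cov}(\varepsilon_{j-1},W_j)\quad(j\ge2).\tag{C.2}$$

By (5.2), we also have

$$\operatorname{cov}(\varepsilon_j,Z_j)=a_j\sigma_{W_jZ_j}/\sigma_{W_jW_j}.\tag{C.3}$$

Suppose that $\theta_j$ is not regular. The first identity in (C.2) forces $s_j=0$ at $\Sigma$. If also $a_j=0$, then $\varepsilon_j$ is uncorrelated with itself, $Z_j$ and $U$, and hence with $X_j$. The principal minor of $(X_j,Z_j,U)$ would vanish, contrary to (C.1). So $a_j\ne0$, and for $j\ge2$ the second identity shows that $\theta_{j-1}$ is not regular. Descending from $j=k$, we obtain $s_j=0$ for all $j$.

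*Each receiver copies its source.* Fix an even $j$ and drop it from the notation. By (C.3), $b$ is the coefficient of $Z$ in the regression of $X$ on $(W,Z)$. Put $t=1-\rho_{WZ}^2$ and $t'=1-\rho_{WX\cdot Z}^2$, where $\rho$ denotes correlation or partial correlation. The omitted-variable formula gives

$$s=\sigma_{XX\cdot Z}+\Big(b-\frac{\sigma_{XZ}}{\sigma_{ZZ}}\Big)^2\sigma_{ZZ}=\sigma_{XX\cdot Z}\Big\{1+\frac{(1-t)(1-t')}{t}\Big\}.$$

Thus $t+(1-t)(1-t')=0$ at $\Sigma$. Both $t$ and $t'$ are ratios of products of principal minors. By (C.1), they are within $O(\delta)$ of their values $t_0,t_0'\in(0,1]$ at $\Sigma^0$. Since $(1-t_0)(1-t_0')\ge0$, we get $t_0=O(\delta)$.

*Return to real weights.* Order $\mathcal N$ topologically. On the model, the residual variance of a network vertex given its parents equals that given all its network predecessors. By (C.1), the ratio of these two variances at $\Sigma^0$ is $1+O(\delta)$.

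Let $\Sigma^1$ be the covariance of the real model on $\mathcal N$ obtained by regressing each vertex on its parents under $\Sigma^0$. The Kullback–Leibler divergence from $N(0,\Sigma^0_{\mathcal N})$ to $N(0,\Sigma^1)$ is half the sum of the logarithms of those ratios, and so is $O(\delta)$. Hence the eigenvalues of $(\Sigma^1)^{-1}\Sigma^0_{\mathcal N}$ tend to one as $\delta\to0$. It follows that $\rho_{W_jZ_j}^2\to1$ under $\Sigma^1$ for every even $j$.

Rescale the sources to unit variance. Then $h_j(z_j)^2=\rho_{W_jZ_j}^2\operatorname{var}(Z_j)$ and $|h(z_j)|^2\le\operatorname{var}(Z_j)$, so $h(z_j)/h_j(z_j)\to e_j$. The odd pairs are isolated edges and can be given weight one. Thus $\mathcal N$ is solvable. ∎

### C.4 Proof of Proposition 5.6

It is $\exists\mathbb R$-complete to decide whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a solution with every variable in $[1/2,2]$ (Abrahamsen et al., 2018). Express each range constraint as $2x=1+3p^2$, $p^2+q^2=1$, with new variables $p,q$. After naming intermediate quantities, we obtain an equivalent system $\mathcal S$ with equations of the forms

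$$x=1,\qquad x+y=z,\qquad xy=z,\qquad x^2+y^2=1.\tag{C.4}$$

We encode $\mathcal S$ in three steps, each of polynomial size.

**Step 1: inner products.** Introduce a vector $u_i\in\mathbb R^3$ for every word of length three in the symbols $0$, $1$ and $y$, where $y$ ranges over the variables. Introduce a vector $v_j\in\mathbb R^3$ for every word in the symbols $0$, $1$ and $-y$. We call these rows and columns. An entry with symbol $0$ must be exactly zero. Every other entry is a separate unknown.

Whenever the formal inner product of two words is the constant $0$ or $1$, prescribe that value $\beta_{ij}$. For the equations (C.4), prescribe $\beta_{ij}=0$ for the respective pairs

$$(1,1,0)\cdot(1,-x,0),\quad(x,y,1)\cdot(1,1,-z),\quad(x,z,1)\cdot(-y,1,0),\quad(x,y,1)\cdot(-x,-y,1).$$

A solution of $\mathcal S$ gives vectors with $u_i\cdot v_j=\beta_{ij}$ for all prescribed pairs. We show that, conversely, sequences of vectors with $u_i\cdot v_j\to\beta_{ij}$ give a solution of $\mathcal S$.

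Rescale the three coordinates, inversely on rows and columns, so that the row with word $e_a$ is exactly $e_a$. Pairing with the words $e_a$ shows that every entry with symbol $1$ tends to one. For sequences, write $s\approx s'$ if $s'=\{1+o(1)\}s+o(1)$. This is an equivalence relation.

Fix a variable $y$ and positions $a\ne b$. A row with $y$ in position $a$ and $1$ in position $b$ is formally orthogonal to the column $e_a-ye_b$, whose remaining entry is exactly zero. The entry with symbol $y$ is therefore equivalent to minus the entry with symbol $-y$. The same holds for any column with $1$ in position $a$ and $-y$ in position $b$, paired with the row $ye_a+e_b$. All these entries, with signs corrected, lie in one class $[a,b]$.

Let $c$ be the third position. The row $ye_a+e_b+e_c$ shows that $[a,b]=[a,c]$. The column $e_a-ye_b+e_c$ shows that $[a,b]=[c,b]$. These relations connect all six ordered pairs. So there is one sequence $\hat y$ such that, in any word containing a $1$, each entry with symbol $\pm y$ is equivalent to $\pm\hat y$.

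All words used for the equations contain a $1$. The equation $p^2+q^2=1$ now shows that $\hat p$ and $\hat q$ are bounded. The equations expressing $2x=1+3p^2$ bound the intermediate quantities and then $\hat x$. The remaining variables tend to one. Thus all the sequences are bounded, and any cluster point solves $\mathcal S$.

**Step 2: a network with several receivers per source.** Take sources $A_0$ and $A_j$, one for each column, and vertices $K_0,\ldots,K_3$. Every one of these sources points to $K_0$, and $A_j\to K_a$ for $a\ge1$ if position $a$ of $v_j$ is not a prescribed zero. Add a vertex $P_0$ with parent $K_0$. For each row, add a vertex $P_i$ whose parents are $K_0$ and those $K_a$ for which position $a$ of $u_i$ is not a prescribed zero.

Let $h_{ij}$ be the effect of $A_j$ on $P_i$. When $h_{00}$, $h_{i0}$ and $h_{0j}$ are nonzero,

$$\frac{h_{ij}h_{00}}{h_{i0}h_{0j}}=1-u_i\cdot v_j,\tag{C.5}$$

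where $-u_{ia}$ is the ratio of the weights of $K_a\to P_i$ and $K_0\to P_i$, and $v_{ja}$ is the ratio of the weights of $A_j\to K_a$ and $A_j\to K_0$.

A *demand* $[\mathcal P;J\to j]$ is a new receiver for source $j$, whose parents are the vertices $\mathcal P$ and all sources outside $J$. It is met exactly when some linear combinations of the vectors $h(v)$, $v\in\mathcal P$, restricted to the coordinates $J$, tend to $e_j$. Impose the following demands.

1. Impose $[P_i;\{0\}\to0]$ for every $i$, including $i=0$, and $[P_0;\{0,j\}\to j]$ for every column $j$. Then (C.5) is eventually defined, and $h_{00}/h_{0j}\to0$.

2. If $\beta_{ij}=1$, impose $[P_i;\{0,j\}\to0]$. Then $h_{ij}/h_{i0}\to0$, so (C.5) tends to zero.

3. If $\beta_{ij}=0$, add a new source $C$ and a vertex $Q=\alpha P_i+\gamma C$. Impose $[Q;\{0,C\}\to0]$, $[Q;\{j,C\}\to j]$ and $[Q,P_0;\{0,j,C\}\to C]$.

In case 3, the first two demands give $\gamma=o(|\alpha h_{i0}|)$ and $\gamma=o(|\alpha h_{ij}|)$. The last gives $\mu,\nu$ with

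$$\mu\gamma\to1,\qquad\mu\alpha h_{i0}+\nu h_{00}\to0,\qquad\mu\alpha h_{ij}+\nu h_{0j}\to0.$$

Since $|\mu\alpha h_{i0}|$ and $|\mu\alpha h_{ij}|$ tend to infinity, (C.5) tends to one. Meeting all demands therefore gives $u_i\cdot v_j\to\beta_{ij}$, and Step 1 solves $\mathcal S$.

Conversely, given exact vectors from a solution of $\mathcal S$, choose weights with

$$h_{00}=h_{i0}=1,\qquad h_{0j}=s,\qquad h_{ij}=s(1-u_i\cdot v_j),\qquad Q=P_i+C/s.$$

All demands are met as $s\to\infty$. For the last one, use $s(Q-P_0)$.

**Step 3: one receiver per source.** Suppose that a source $A$ has receivers $Z_1,\ldots,Z_m$. Keep these as ordinary vertices. Add sources $C_1,\ldots,C_m$ and a vertex $M$ with parents $A,C_1,\ldots,C_m$, and make $M$ the only receiver of $A$. Give $C_l$ a receiver $T_l$ with parents $M$, $Z_l$ and all $C_{l'}$, $l'\ne l$.

If $h(Z_l)\to e_A$ for every $l$, take $M=A+\gamma\sum_lC_l$, with $\gamma\to0$ more slowly than all the errors $|h(Z_l)-e_A|$. Then

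$$T_l=(M-Z_l)/\gamma-\sum_{l'\ne l}C_{l'}$$

meets its demand.

Conversely, suppose that the new demands are met. Then $M=\alpha A+\sum_l\gamma_lC_l$ with $\alpha\to1$ and $\gamma_l\to0$. Let $\mu$ and $\nu$ be the weights of $M$ and $Z_l$ in $T_l$. Since $\mu\gamma_l\to1$, we have $|\mu|\to\infty$. The coordinates of the old sources give $\mu\alpha e_A+\nu h(Z_l)\to0$, so $-(\nu/\mu)h(Z_l)\to e_A$. The old demands are met after rescaling.

Applying Step 3 to every source from Step 2 gives a network in the sense of Definition 5.4. It is solvable if and only if $\mathcal S$ has a solution. ∎
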